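\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ack}{Acknowledgments}

\newcommand{\p}{{\mathbb P}}
\newcommand{\aff}{{\mathbb A}}
\newcommand{\n}{{\mathbb N}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fT}{{\mathfrak T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hilb}{\operatorname{Hilb}}
\newcommand{\aut}{\operatorname{Aut}}

\begin{document}

\title[Rational curves through given points]
{Rational curves through given points:\\
a short proof of the Koll\'ar--Szab\'o theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

This note gives a short proof of the theorem of Koll\'ar and Szab\'o
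\cite{KS} on rational curves over finite fields. Their argument rests on
Koll\'ar's Lefschetz theorem for rational curves, which takes up a separate
paper \cite{Kol03}. We replace it by the observation that certain loops of
rational curves commute.

Over an algebraically closed field, every finite subset of a smooth
projective rationally connected variety should be thought of as lying on many
rational curves. The problem is to find one over the field where the subset is
defined. In arbitrary characteristic, the right setting is the following.

\begin{defn}\label{src.defn}
Varieties are assumed geometrically integral. Let $X$ be a smooth projective
variety over a field $k$. A morphism $f:\p^1\to X$ is {\it very free} if
$f^*T_X$ is ample. We call $X$ {\it separably rationally connected} ({\it SRC})
if there is a very free morphism over $\bar k$. By \cite[IV.3.7]{Kol96} this
agrees with the definition used in \cite{KS}.
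\end{defn}

\begin{thm}\cite{KS}\label{finite.thm}
For a suitable function $\Phi:\n^3\to\n$ the following holds. Suppose that $k$
is a finite field, $X\subset\p^N_k$ is SRC, $\dim X\geq 3$, and $S\subset X$ is
a smooth subscheme of dimension zero. Then $S$ lies on a smooth rational curve
$C\subset X$ defined over $k$, provided that
$$
|k|>\Phi(\deg X,\dim X,\deg S).
$$
\end{thm}

Let $H(X,S)\subset\hilb(X)$ be the locally closed subscheme parametrizing the
smooth, geometrically connected curves $C\supset S$ of genus $0$ for which
$T_X|_C(-S)$ is ample. We are looking for a $k$-point of $H(X,S)$. Counting
points produces one as soon as we have a geometrically irreducible component,
so the substance of (\ref{finite.thm}) is the next result.

\begin{thm}\label{geom.thm}
Suppose that $k$ is any field, $X\subset\p^N_k$ is SRC, $\dim X\geq 3$, and
$S\subset X$ is a smooth subscheme of dimension zero. Then $H(X,S)$ is smooth,
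and it has a connected component $W$ such that
\begin{enumerate}
\item $W$ is geometrically irreducible, and
\item the curves in $W$ have degree at most $\kappa\cdot\deg S$, where $\kappa$
depends only on $\deg X$ and $\dim X$.
\end{enumerate}
\end{thm}

\begin{rem}
(1) This contains all the assertions of the main technical theorem of
\cite{KS}, which is stated for perfect fields. The applications given there to
R-equivalence and to zero-cycles follow without change.

(2) We take $S$ to be nonempty. If no point is prescribed, let $S$ be a smooth
zero-dimensional subscheme of degree $\leq\deg X$, found in a linear section.
\end{rem}

\begin{say}[Earlier work]
In \cite{KS} the component $W$ comes from combs with a moving handle. Their
parameter space is irreducible by the base point free version of Koll\'ar's
Lefschetz theorem \cite[Thm.~6, Cor.~7]{Kol03}, which in turn is derived from
the pointed version \cite[Thm.~3]{Kol03}. See \cite{Kol00} for an earlier form
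in characteristic $0$, \cite[\S3]{Wit} for an exposition of the subject, and
\cite[3.2]{TX} for a recent refinement of the pointed version.

The proof of the Lefschetz theorem starts from the simple connectedness of $X$.
It then uses the behavior of fundamental groups of open curves in families,
purity of the branch locus, and a lifting argument for reducible curves. The
main obstacle is that the cover of $X$ to be ruled out need not be Galois.

Proposition \ref{fixed.prop} below is essentially the pointed version, and we
prove it directly, by writing down an invariant deformation class. Of the
ingredients just listed we keep only the simple connectedness of $X$. The one
cover that we meet is Galois by construction, and the handles of our combs are
constant.
\end{say}

\begin{say}[Results used without proof]\label{facts}{\ }
\begin{enumerate}
\item If $x,y$ are points of an SRC variety over an algebraically closed field,
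there is a very free $f$ with $f(0)=x$ and $f(\infty)=y$ \cite[IV.3.9]{Kol96}.
(For $x=y$, precompose with $z+1/z$.) Being SRC is an open condition in smooth
projective families \cite[IV.3.11]{Kol96}.

\item An SRC variety over an algebraically closed field has no connected finite
\'etale cover of degree $>1$ \cite[3.6]{Deb}.

\item Let $\cX\to T$ be smooth and projective, $\cC\to T$ a flat projective
family of nodal curves, and $A\subset\cC$ a relative effective divisor avoiding
the nodes. The restriction $\Hom_T(\cC,\cX)\to\Hom_T(A,\cX)$ is smooth at every
$f:\cC_t\to\cX_t$ with $H^1(\cC_t,f^*T_{\cX_t}(-A))=0$; see
\cite[II.1.7]{Kol96} and \cite[2.2]{Kol99}.

\item Let $Z$ be an integral scheme of finite type over a field $F$, and $F'$
the separable closure of $F$ in $F(Z)$. The irreducible components of
$Z_{\bar F}$ correspond to the $F$-embeddings $F'\to\bar F$, compatibly with
$\aut(\bar F/F)$. In particular they form one orbit. They stay irreducible over
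every extension of $\bar F$ \cite[4.4--5]{EGA}.

\item The subvarieties of $\p^N$ of given degree, over all fields, have finitely
many Hilbert polynomials \cite[6.11]{Kle}. The geometric fibers of a finite type
morphism of Noetherian schemes have a bounded number of irreducible components
\cite[9.7.9]{EGA}.

\item A geometrically irreducible closed subvariety of $\aff^M$ over a finite
field $k$ has a $k$-point if $|k|$ exceeds a bound depending only on $M$ and on
its degree \cite{LW}.
\end{enumerate}
\end{say}

\begin{say}[Two constants]\label{constants}
Fix $\deg X$ and $\dim X$. The linear span of $X$ has dimension less than
$\deg X+\dim X$, so we may fix $N$ as well. By (\ref{facts}.1) and
(\ref{facts}.5), our varieties are the fibers of a smooth projective family
$\cX\to B$, with $B$ of finite type over $\z$.

Let $R_e$ be the scheme of very free morphisms of degree $\leq e$ to the fibers.
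It is of finite type, and evaluation at $0$ and $\infty$ is a smooth morphism
$$
R_e\to\cX\times_B\cX
$$
by (\ref{facts}.3). The images are open, increase with $e$, and cover the target
by (\ref{facts}.1). We can therefore fix $e$ such that this morphism is
surjective. Let $r$ bound the number of components of its geometric fibers.
We prove (\ref{geom.thm}) with $\kappa=6er$.
\end{say}

\begin{say}[Proof of (\ref{geom.thm}) $\Rightarrow$ (\ref{finite.thm})]
Fix also $\deg S$. The part of $H(X,S)$ where the degree is at most
$\kappa\deg S$ is a fiber of the forgetful morphism $(X,S,C)\mapsto(X,S)$
between two schemes of finite type over $\z$. Cover these by finitely many
affine charts. We get a number $M$ such that every fiber is covered by open sets
defined in $\aff^M$ by at most $M$ equations of degree at most $M$.

Since $W$ is a component of a fiber, B\'ezout's theorem shows that a dense open
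subset of $W$ is a closed subvariety of $\aff^M_k$ of degree at most $M^M$. By
(\ref{facts}.6), $W$ has a $k$-point once $|k|$ is large in terms of $M$. The
corresponding curve is isomorphic to $\p^1_k$, as is every smooth conic over a
finite field.\qed
\end{say}

\begin{say}[Main steps of the proof of (\ref{geom.thm})]\label{steps}
Let $\eta$ be a geometric generic point of $X$ and let $P\in X(\bar k)$.
Deformation classes of very free curves with fixed end points can be composed
and reversed, like paths. The absolute Galois group $G^0$ of $\bar k(X)$
permutes the classes from $P$ to $\eta$. Let $\delta_1,\dots,\delta_m$ be those
of degree $\leq e$.
\begin{enumerate}
\item The stabilizers of the $\delta_i$ generate $G^0$; see
(\ref{generate.lem}).
\item For every class $\gamma$ from $P$ to $\eta$, the product
$\gamma\,\bar\delta_1\delta_1\cdots\bar\delta_m\delta_m$ is independent of the
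order of the $\delta_i$; see (\ref{order.lem}).
\item Putting $\delta_i$ last writes the product as a loop at $P$ followed by
$\delta_i$. As $G^0$ fixes the loops at $P$, the product is fixed by every
stabilizer, hence by $G^0$. A symmetric choice of $\gamma$ takes care of the
ground field; see (\ref{fixed.prop}).
\item We join all the points of $S$ to $\eta$ in this way and smooth the
resulting comb; see (\ref{last.step}).
\end{enumerate}
\end{say}

From now on $\Omega\supset\bar k$ is an algebraic closure of $k(X)$ and
$\eta\in X(\Omega)$ is the tautological point. Curves and maps are over $\Omega$
unless we say otherwise.

\begin{defn}[Classes]\label{class.defn}
A {\it tree} is a connected, projective, nodal curve $C$ of arithmetic genus
$0$, with distinct smooth points $p_i$ indexed by a finite set
$I\neq\emptyset$. These are the {\it markings}, and we set $\Sigma=\sum p_i$. No
stability condition is imposed. Trees form a smooth algebraic stack $\fT_I$ in
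which the smooth curves are dense (cf.\ \cite{Beh}). Thus $\fT_I$ is
irreducible.

A map $f:C\to X$ is {\it good} if $H^1(C,f^*T_X(-\Sigma))=0$. For
$x=(x_i)\in X(\Omega)^I$, let $\fM(x)$ be the stack of good maps with
$f(p_i)=x_i$. Its connected components are called {\it classes}, and $\Pi(x)$
is the set of classes.

By (\ref{facts}.3), $\fM(x)$ is smooth over $\fT_I$. Hence every class is smooth
and irreducible, and its general member has domain $\p^1$. The automorphism
group of a marked $\p^1$ is connected. So, for two markings, $\Pi(x,y)$ is also
the set of components of the scheme of very free maps with $f(0)=x$ and
$f(\infty)=y$. We call these maps the {\it representatives} of their class.
\end{defn}

\begin{say}[Products]\label{products}
If $C$ is the union of two connected curves $C',C''$ meeting at one node $z$,
every vector bundle $E$ on $C$ sits in an exact sequence
$$
0\to E|_{C'}(-z)\to E\to E|_{C''}\to 0.
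$$
This has three consequences.
\begin{enumerate}
\item Gluing a good map from $x$ to $y$ to a good map from $y$ to $w$ gives a
good map from $x$ to $w$. We obtain an associative product
$$
\Pi(x,y)\times\Pi(y,w)\to\Pi(x,w),\qquad(\alpha,\beta)\mapsto\alpha\beta.
$$
Exchanging the markings turns $\alpha\in\Pi(x,y)$ into $\bar\alpha\in\Pi(y,x)$.

\item If $E$ is nef on each component of a tree $C$, then $H^1(C,E(-p))=0$ for
every smooth point $p$. To see this, remove end components not containing $p$,
one at a time.

\item Let $f$ be constant or very free on each component. If the markings, with
at most one exception, lie on distinct very free components, then $f$ is good.
Indeed, (2) applies to $E=f^*T_X(p-\Sigma)$ for a suitable marking $p$.
\end{enumerate}
\end{say}

\begin{defn}[Combs]\label{comb.defn}
Take a tree, the {\it handle}, and map it to a point $x\in X(\Omega)$. Take also
some very free maps, the {\it teeth}, each sending a chosen one of $0,\infty$ to
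$x$. Attaching the teeth by these points to distinct smooth points of the handle
gives a {\it comb centered at $x$}. The other one of $0,\infty$ is the {\it tip}
of the tooth. We put at most one marking on the handle and all the others at
tips, so combs are good by (\ref{products}.3).

The class of a comb depends only on the classes of its teeth and on which tooth
carries which marking. Indeed, the handle, with its special points, moves in an
irreducible stack $\fT_J$, and each tooth moves in an irreducible scheme.
\end{defn}

\begin{say}[The Galois action]\label{galois}
Set $G=\aut(\Omega/k(X))$. It fixes $\eta$ and maps onto $\aut(\bar k/k)$. The
kernel $G^0$ is the absolute Galois group of $\bar k(X)$. Conjugation by
$\sigma\in G$ gives bijections $\Pi(x)\to\Pi(\sigma x)$ which respect degrees,
products, reversal and the formation of combs.

Fix $P\in X(\bar k)$ and let $G_P\supset G^0$ be its stabilizer in $G$. Let $V$
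be the $\bar k$-scheme of very free maps with $f(0)=P$. Evaluation at $\infty$
is a smooth morphism $V\to X_{\bar k}$, and $\Pi(P,\eta)$ is the set of
components of its geometric generic fiber. From (\ref{facts}.4) we get:
\begin{enumerate}
\item $G^0$ acts trivially on $\Pi(P,P)$, since these classes are defined over
$\bar k$.
\item Two classes in $\Pi(P,\eta)$ are conjugate under $G^0$ if they have the
same image in $\Pi(P)$ when the second marking is forgotten. Indeed, classes are
irreducible and very freeness is open, so their representatives are then
$\Omega$-points of the same irreducible component of $V$.
\end{enumerate}
Let $\delta_1,\dots,\delta_m\in\Pi(P,\eta)$ be all the classes of degree
$\leq e$. They are permuted by $G_P$, and $1\leq m\leq r$ by (\ref{constants}).
\end{say}

Step 1 is the only place where simple connectedness is used.

\begin{lem}\label{generate.lem}
The stabilizers of $\delta_1,\dots,\delta_m$ in $G^0$ generate $G^0$.
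\end{lem}

\begin{proof}
They generate an open normal subgroup. Let $L/\bar k(X)$ be the corresponding
finite Galois extension and $Y\to X_{\bar k}$ the normalization in $L$. Let
$V_e\subset V$ consist of the maps of degree $\leq e$. By (\ref{constants}),
$V_e\to X_{\bar k}$ is smooth and surjective.

By (\ref{facts}.4), the function field of each component of $V_e$ contains a
copy of the separable extension corresponding to the stabilizer of some
$\delta_i$, hence a copy of $L$. As $V_e$ is normal and $Y$ is finite over
$X_{\bar k}$, we get a factorization
$$
V_e\to Y\to X_{\bar k}.
$$
Every $x\in X(\bar k)$ has a connected \'etale neighborhood $U$ over which $V_e$
has a section. So the finite morphism $Y_U\to U$ has a section too, and its
image is a connected component because $Y_U$ is normal. Thus
$Y\to X_{\bar k}$ is \'etale at one point over $x$. Being Galois, it is \'etale
at all of them. Now (\ref{facts}.2) gives $L=\bar k(X)$.
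\end{proof}

In Step 2 we shrink each trip from $\eta$ to $P$ and back, by turning around
earlier and earlier.

\begin{lem}\label{order.lem}
For every $\gamma\in\Pi(P,\eta)$, the class
$$
\gamma^+:=\gamma\,\bar\delta_1\delta_1\cdots\bar\delta_m\delta_m\in\Pi(P,\eta)
$$
is independent of the order of the $\delta_i$.
\end{lem}

\begin{proof}
Choose representatives $g$ of $\gamma$ and $f_i$ of $\delta_i$. Blow up the
point $(\infty,\infty)$ of $\p^1_z\times\p^1_t$ and project to $\p^1_t$. The
strict transforms of $(z=t)$ and $(z=\infty)$ are disjoint sections, so we have
a family of trees with two markings. Map it to $X$ by $f_i(z)$, and call the
fibers $D_{i,t}$. Thus $D_{i,t}$ goes from $f_i(t)$ to $\eta$, and
$D_{i,0}=f_i$. The fiber $D_{i,\infty}$ consists of the exceptional curve, which
maps to $\eta$ and carries both markings, and a copy of $f_i$ attached to it at
$z=\infty$.

Gluing along the sections, we obtain a family
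$$
g\,\bar D_{1,t}D_{1,t}\cdots\bar D_{m,t}D_{m,t},\qquad t\in\p^1,
$$
of maps from $P$ to $\eta$. The first marking lies on $g$, so all of them are
good by (\ref{products}.3). Hence they all have the same class. For $t=0$ this
class is $\gamma^+$.

For $t=\infty$ we have a comb centered at $\eta$, whose handle is the chain of
the $2m$ exceptional curves. Its teeth are $g$ and two copies of each $f_i$. The
first marking is the tip of $g$ and the second lies on the handle. By
(\ref{comb.defn}), the class of this comb does not depend on the order.
\end{proof}

Step 3 combines the two lemmas.

\begin{prop}\label{fixed.prop}
There is a class $\alpha_P\in\Pi(P,\eta)$ of degree at most $3er$ which is fixed
by $G_P$.
\end{prop}

\begin{proof}
Let $\gamma\in\Pi(P,\eta)$. Since $G_P$ permutes the $\delta_i$,
(\ref{order.lem}) shows that
$$
\sigma(\gamma^+)=(\sigma\gamma)^+\qquad\mbox{for all }\sigma\in G_P.
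$$
It also allows us to put any $\delta_i$ last, so that
$$
\gamma^+=\lambda_i\delta_i\qquad\mbox{with }\lambda_i\in\Pi(P,P).
$$
By (\ref{galois}.1), every element of $G^0$ which fixes $\delta_i$ fixes
$\gamma^+$. Hence $G^0$ fixes $\gamma^+$, by (\ref{generate.lem}).

It remains to choose $\gamma$. Take a comb centered at $P$ whose teeth represent
$\delta_1,\dots,\delta_m$, with the first marking on the handle. Putting the
second marking at the tip of the $i$th tooth gives a class
$\gamma_i\in\Pi(P,\eta)$. These classes are permuted by $G_P$, by
(\ref{comb.defn}), and they are conjugate under $G^0$, by (\ref{galois}.2). So
for every $\sigma\in G_P$ there is a $\tau\in G^0$ with
$\sigma\gamma_1=\tau\gamma_1$, and then
$$
\sigma(\gamma_1^+)=(\sigma\gamma_1)^+=(\tau\gamma_1)^+=\tau(\gamma_1^+)
=\gamma_1^+.
$$
Take $\alpha_P=\gamma_1^+$. Its degree is $3\sum\deg\delta_i\leq 3er$.
\end{proof}

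\begin{say}[Step 4 of the proof of (\ref{geom.thm})]\label{last.step}
Set $I=S(\bar k)$ and $n=|I|=\deg S$. Write $\fM(S)$ for the stack of good maps
sending the marking $p_P$ to $P$ for every $P\in I$. The group $G$ acts on it by
conjugating the maps and relabeling the markings accordingly.

Choose $\alpha_P$ as in (\ref{fixed.prop}) for one $P$ in each $G$-orbit of $I$,
and set $\alpha_{\sigma P}=\sigma\alpha_P$. Let $f_P$ represent $\alpha_P$. The
class of $f_P(z^2)$ depends only on $\alpha_P$, and its formation commutes with
$G$. Let $f:C\to X$ be a comb centered at $\eta$, with teeth $f_P(z^2)$ for
$P\in I$, marked at the tips. By (\ref{comb.defn}), its class
$\omega\subset\fM(S)$ is fixed by $G$. Its degree is at most $6ern$.

We claim that $\omega$ contains an embedding $g:\p^1\to X$ with
$g^*T_X(-\Sigma)$ ample. Because we used $z^2$, the bundle $f^*T_X(-2\Sigma)$ is
nef on each component of $C$. By (\ref{products}.2),
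$$
H^1(C,f^*T_X(-2\Sigma-p))=0
$$
for any marking $p$. By semicontinuity the same holds for a general member
$h:\p^1\to X$ of $\omega$. So all summands of $h^*T_X$ have degree at least
$2n\geq n+1$; that is, $h^*T_X(-\Sigma)$ is ample.

Now we count dimensions, as in \cite[II.3.14]{Kol96}. Consider the smooth scheme
of maps $g:\p^1\to X$ which agree with $h$ on $\Sigma$ and have
$g^*T_X(-\Sigma)$ ample. Let $Z$ be its component containing $h$. For $g\in Z$
and any divisor $A\geq\Sigma$ of degree $\leq n+2$ we have
$H^1(\p^1,g^*T_X(-A))=0$. Hence, by (\ref{facts}.3), for given $a\neq b$ in
$\p^1$ each of the conditions
$$
g(a)=g(b),\qquad dg(a)=0
$$
has codimension at least $\dim X\geq 3$ in $Z$. (The first never holds if $a,b$
are both markings.) The pair $(a,b)$ depends on only $2$ parameters, so a
general $g\in Z$ is an embedding. This proves the claim.

A curve in $H(X,S)$ is marked by the points of $I$. This identifies
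$H(X,S)_\Omega$, compatibly with $G$, with the open substack of $\fM(S)$
consisting of the embeddings $g$ of smooth curves with $g^*T_X(-\Sigma)$ ample.
Thus $H(X,S)$ is smooth. By the claim, $\omega\cap H(X,S)_\Omega$ is nonempty,
so it is a $G$-invariant irreducible component of $H(X,S)_\Omega$. Since $G$
maps onto $\aut(\bar k/k)$, it follows from (\ref{facts}.4) that this component
is $W_\Omega$ for a connected component $W$ of $H(X,S)$. This $W$ is
geometrically irreducible, and its curves have degree at most
$6er\cdot\deg S$.\qed
\end{say}

\begin{rem}
Any proof of (\ref{geom.thm}) has to use or reprove the simple connectedness of
$X$. Indeed, let $k=\bar k$ and $P\in X(k)$, and apply (\ref{geom.thm}) over
$K=k(X)$ to $S=\{P,\eta\}$. The generic curve of $W$ is a $\p^1$ over $K(W)$
through both points. A connected finite \'etale cover $Y\to X$ splits over $P$,
hence over this curve, so $k(Y)$ embeds in $K(W)$ over $K$. As $W$ is
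geometrically irreducible, $Y=X$.
\end{rem}

\begin{ack}
The theorems, and the plan of finding a geometrically irreducible component and
then applying the Lang--Weil estimate, are due to Koll\'ar and Szab\'o
\cite{KS}. Combs with a constant handle and conjugate teeth, used here to choose
$\gamma$ and in Step 4, come from \cite{Kol99}. Playing smooth families of
curves against ramification, as in (\ref{generate.lem}), is an idea of
\cite{Kol00,Kol03}. Joining families with irreducible generic fibers at a common
point of $X$ is also a known device, cf.\ \cite[2.3]{TX}. Gluing is studied as
an operation on components of spaces of free curves in \cite{LT}. Over
${\mathbb C}$, stabilization by a doubled curve appears in \cite{Ber}, where
Koll\'ar's theorem is an input. Lemma \ref{order.lem} is an algebraic analogue
of the commutativity of $\pi_2$. As far as we know, its use in
(\ref{fixed.prop}) is new.
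\end{ack}

\end{document}
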